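\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\cG}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}

\title[The first Hermite function and an integrating factor]
{The frame set of the first Hermite function\\ via an integrating factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short real-variable proof of the theorem of Faulhuber and Petersen
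that the first Hermite function generates a Gabor frame over $a\Z\times b\Z$
exactly when $ab<1$ and $ab\neq\frac12,\frac23,\frac34,\dots$. Completing a
square turns the Ron--Shen matrix into a first-order differential operator. Its
integrating factor is a power of a positive theta function, and the frame
property fails below $ab=1$ precisely when the exponent is an integer. Both
implications follow from Parseval's identity, Poisson summation, and Schur's
test. The argument also gives an explicit lower frame bound and extends to all
lattices.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

Write $T_xg(t)=g(t-x)$ and $M_\omega g(t)=\e^{2\pi\ii\omega t}g(t)$ for the
translates and modulations of a window $g\in L^2(\R)$. The Gabor system of $g$
over a lattice $\Lambda\subset\R^2$ is
\[
  \cG(g,\Lambda)=\{M_\omega T_xg:(x,\omega)\in\Lambda\},
\]
and we abbreviate $\cG(g,a\Z\times b\Z)$ to $\cG(g,a,b)$. It is called a frame
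when, for some $A,B>0$,
\[
  A\|f\|_{L^2}^2
  \leq\sum_{(x,\omega)\in\Lambda}|\langle f,M_\omega T_xg\rangle|^2
  \leq B\|f\|_{L^2}^2
  \quad\text{for all }f\in L^2(\R).
\]
The pairs $(a,b)\in\R_{>0}^2$ for which $\cG(g,a,b)$ is a frame make up the
frame set of $g$. For the first Hermite function
\[
  h_1(t)=2^{5/4}\sqrt\pi\,t\,\e^{-\pi t^2},
\]
this set was conjectured by Lyubarskii and Nes \cite{LN} and determined by
Faulhuber and Petersen \cite{FP}. The purpose of this note is a simpler proof
of that result.

\begin{theorem}[Faulhuber--Petersen]\label{thm:main}
For $a,b>0$, the system $\cG(h_1,a,b)$ is a frame if and only if
\begin{equation}\label{eq:condition}
  ab<1\quad\text{and}\quad ab\neq\frac{q-1}{q}
  \quad\text{for every integer }q\geq2.
\end{equation}
\end{theorem}

Our proof rests on a single identity. For $ab\neq1$, put
\[
  s=\frac{ab}{1-ab}.
\]
Condition \eqref{eq:condition} says that $s$ is positive and not an integer.
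The frame property is governed by a one-parameter family of matrices, the
Ron--Shen matrices. Once rows and columns are multiplied by suitable Gaussian
weights, these become the matrices of the differential operator
\begin{equation}\label{eq:operator}
  U\longmapsto\vartheta^{s+1}\bigl(\vartheta^{-s}U\bigr)'
\end{equation}
in the bases $(\e^{2\pi\ii(n+\xi)t})_{n\in\Z}$, $\xi\in\R$. Here $\vartheta$ is
a periodized Gaussian, and in particular positive. So \eqref{eq:operator} is
bounded below by a multiple of $\dist(\xi,\Z)$. Renumbering the rows of the
Ron--Shen matrix replaces $\xi$ by $\xi+s$, and if $s\notin\Z$, these two
numbers cannot both be integers. This yields the lower frame bound. In the
other direction, \eqref{eq:operator} annihilates $\vartheta^s$, and this
function supplies the obstruction when $s$ is a positive integer or negative.

\begin{remark}
The proofs of sufficiency in \cite{FP} and \cite{Lem26} combine a
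characterization of Gabor frames by injectivity on $\ell^\infty$ \cite{GRS18},
Wronskians of arbitrarily many translates of an entire function, and a bound on
the density of zeros. They treat rational and irrational $ab$ separately. For
necessity they rely on the density theorem, the Balian--Low theorem, and
\cite{LN}. None of these ingredients is used here, and our proof of
Theorem~\ref{thm:main} involves no complex analysis.
\end{remark}

In \S~\ref{sec:preliminaries} we pass from the Gabor system to its Ron--Shen
matrices. The differential identity is derived in \S~\ref{sec:factor}, and both
implications are deduced from it in \S~\ref{sec:completion}. We end with two
by-products: an explicit lower frame bound (Remark~\ref{rem:bound}) and the
same characterization for arbitrary lattices (Corollary~\ref{cor:lattices}).

\subsection{Related work}

The Gaussian generates a frame exactly when $ab<1$, by theorems of Lyubarskii
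\cite{Lyu92} and of Seip and Wallst\'en \cite{Sei92,SW92}. Gr\"ochenig and
Lyubarskii \cite{GL07} showed that $ab<1/(n+1)$ suffices for the $n$-th Hermite
function. The hyperbolas $ab=(q-1)/q$ were found by Lyubarskii and Nes
\cite{LN}, as an obstruction for all sufficiently regular odd windows. For
Hermite functions of order at least two there are further obstructions
\cite{Lem17,HLV}.

The first proof of Theorem~\ref{thm:main} \cite{FP} introduced the Wronskian
method and used the zero-density theorem of \cite{GRS20}. Lemvig \cite{Lem26}
replaced that theorem by Jensen's formula and extended the method to all
polynomial multiples of a Gaussian, which we do not treat. Liehr,
Shafkulovska, and Taylor \cite{LST} settled the case of $h_1$ on all lattices
of rational covolume, rectangular or not, by means of the Zak transform,
determinants of theta functions, and a jet-separation theorem.
Corollary~\ref{cor:lattices} contains the main theorems of both \cite{FP} and
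\cite{LST}.

Several of our tools are classical. Lemma~\ref{lem:reduction} is a form of the
criterion of Ron and Shen \cite{RS97}, and its second part is the easy
direction of the characterizations in \cite{Gro07,GRS18}; we prove it for
completeness. Completing a square to expose a convolution between two diagonal
factors is the device behind Bluestein's algorithm \cite{Blu70}. In Gabor
analysis, the nearest precedents are Janssen's short proof of the Gaussian case
by explicit dual windows \cite{Jan94} and the comparison of the Ron--Shen
matrices of the hyperbolic secant and the Gaussian by Janssen and Strohmer
\cite{JS02}. Finally, \eqref{eq:wirtinger} is Wirtinger's inequality for
quasi-periodic functions. Our use of it is different from the Wirtinger
criterion for Gabor frames, which cannot reach $ab>1/2$ for odd windows
\cite{Fau26}. To our knowledge, the reduction to \eqref{eq:operator} and the
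resulting proof are new.

\subsection{Disclosure on the usage of LLMs}

The proof and the text of this note were produced by a large language model.

\section{Preliminaries and reduction to a matrix problem}
\label{sec:preliminaries}

Fix $a,b>0$ and set
\[
  \delta=ab,\qquad \tau=1/\delta,\qquad \alpha=\pi a^2,\qquad
  g(t)=t\,\e^{-\alpha t^2}.
\]
The unitary map $f\mapsto a^{1/2}f(a\,\cdot)$ sends $M_{mb}T_{ka}h_1$ to
$M_{m\delta}T_kg/\|g\|_{L^2}$. We may therefore study $\cG(g,1,\delta)$ in
place of $\cG(h_1,a,b)$. Its Ron--Shen matrices $P_x$, $x\in\R$, act on
sequences $c\in\ell^\infty(\Z)$ by
\[
  (P_xc)_k=\sum_{n\in\Z}g(x+n\tau-k)\,c_n,\qquad k\in\Z.
\]
An integer shift of $x$ only renumbers the rows:
\begin{equation}\label{eq:shift}
  (P_{x+j}c)_{k+j}=(P_xc)_k\quad\text{for all }j,k\in\Z.
\end{equation}

\begin{lemma}\label{lem:reduction}
The following statements hold.
\begin{enumerate}[(i)]
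\item If there is $A>0$ with $\|P_xc\|_{\ell^2}^2\geq A\|c\|_{\ell^2}^2$ for
all $x\in\R$ and $c\in\ell^2(\Z)$, then $\cG(g,1,\delta)$ is a frame with lower
bound $\tau A$.
\item If $P_0c=0$ for some nonzero $c\in\ell^\infty(\Z)$, then
$\cG(g,1,\delta)$ is not a frame.
\end{enumerate}
\end{lemma}

\begin{proof}
The absolute row and column sums of $P_x$ are bounded uniformly in $x$. By
Schur's test, the $P_x$ are uniformly bounded on $\ell^2(\Z)$. For
$f\in L^2(\R)$ let $f_x=(f(x+n\tau))_{n\in\Z}$, so that
$\|f\|_{L^2}^2=\int_0^\tau\|f_x\|_{\ell^2}^2\,dx$. The function
$x\mapsto(P_xf_x)_k$ is the $\tau$-periodization of $f\,T_kg$. Hence
$\langle f,M_{m\delta}T_kg\rangle
=\int_0^\tau(P_xf_x)_k\,\e^{-2\pi\ii mx/\tau}\,dx$, and by Parseval's identity
\begin{equation}\label{eq:fibers}
  \sum_{k,m\in\Z}|\langle f,M_{m\delta}T_kg\rangle|^2
  =\tau\int_0^\tau\|P_xf_x\|_{\ell^2}^2\,dx.
\end{equation}
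This gives the upper frame bound and proves (i).

For (ii), suppose that $\cG(g,1,\delta)$ is a frame with lower bound $\tau A$.
Apply \eqref{eq:fibers} to
$f=\varepsilon^{-1/2}\sum_nc_n\mathbf 1_{[n\tau,n\tau+\varepsilon)}$, with $c$
finitely supported, and let $\varepsilon\to0$. Since
$x\mapsto\|P_xc\|_{\ell^2}$ is continuous, we obtain
\begin{equation}\label{eq:P0}
  A\|c\|_{\ell^2}^2\leq\|P_0c\|_{\ell^2}^2,
\end{equation}
and this extends to all $c\in\ell^2(\Z)$ by density.

Now let $c$ be bounded with $P_0c=0$, and let $c^N$ be its truncation to
$|n|\leq N$. Then $(P_0c^N)_k=-(P_0(c-c^N))_k$. Use the left side if
$|k|>N\tau$ and the right side otherwise. In both cases only indices $n$ with
$|n\tau-k|\geq\bigl||k|-N\tau\bigr|$ contribute. As $g(t)=O(\e^{-2|t|})$, it
follows that
\[
  |(P_0c^N)_k|\leq C\,\e^{-||k|-N\tau|},
\]
with $C$ independent of $k$ and $N$. Thus $\|P_0c^N\|_{\ell^2}$ is bounded in
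$N$. Applying \eqref{eq:P0} to $c^N$ shows that $c\in\ell^2(\Z)$, and applying
it to $c$ then shows that $c=0$.
\end{proof}

\section{The theta function as an integrating factor}\label{sec:factor}

Whenever $\delta\neq1$, we write
\[
  r=\tau-1,\qquad s=\frac1r=\frac{\delta}{1-\delta}.
\]
Both numbers are positive for $\delta<1$ and negative for $\delta>1$. By
Poisson summation,
\[
  \vartheta(t):=\sum_{u\in\Z}\e^{-\alpha\tau u^2}\e^{2\pi\ii ut}
  =\sqrt{\frac{\pi}{\alpha\tau}}
   \sum_{m\in\Z}\e^{-\pi^2(t-m)^2/(\alpha\tau)}>0
  \quad\text{for all }t\in\R.
\]
Every real power of $\vartheta$ is therefore smooth and $1$-periodic on $\R$.
The next lemma is the identity on which the proof rests.

\begin{lemma}\label{lem:identity}
Let $\delta\neq1$, $\xi\in\R$, and $c\in\ell^\infty(\Z)$. For $t\in\R$, put
\begin{align*}
  U(t)&=\sum_{n\in\Z}c_n\,\e^{-\alpha\tau r(n+\xi)^2}\,\e^{2\pi\ii(n+\xi)t},\\
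  V(t)&=\sum_{k\in\Z}(P_{r\xi}c)_k\,\e^{-\alpha r(k+\xi)^2}\,
        \e^{2\pi\ii(k+\xi)t}.
\end{align*}
Assume that the coefficients of $U$ decay faster than every power of $|n|$,
which is automatic if $\delta<1$. Then the series for $V$ converges absolutely,
and
\begin{equation}\label{eq:ode}
  2\pi\ii\,V=r\,\vartheta\,U'-\vartheta'\,U
  =r\,\vartheta^{s+1}\bigl(\vartheta^{-s}U\bigr)'.
\end{equation}
\end{lemma}

\begin{proof}
Given $k,n\in\Z$, let $u=k-n$ and $v=n+\xi$. Then $k+\xi=u+v$ and
$r\xi+n\tau-k=rv-u$. Since $\tau=1+r$,
\[
  (rv-u)^2+r(u+v)^2=\tau u^2+\tau rv^2.
\]
Consequently,
\[
  g(r\xi+n\tau-k)\,\e^{-\alpha r(k+\xi)^2}\e^{2\pi\ii(k+\xi)t}
  =(rv-u)\cdot\e^{-\alpha\tau u^2}\e^{2\pi\ii ut}
   \cdot\e^{-\alpha\tau rv^2}\e^{2\pi\ii vt}.
\]
Multiply by $2\pi\ii\,c_n$ and sum over $(k,n)\in\Z^2$, or equivalently over
$(u,n)\in\Z^2$. The right side is absolutely summable, with sum
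$r\vartheta U'-\vartheta'U$, and the left side sums to $2\pi\ii V$. The second
equality in \eqref{eq:ode} is the product rule together with $rs=1$.
\end{proof}

For $\delta<1$, the identity gives a lower bound for $P_{r\xi}$ between
weighted spaces. Define
\[
  w_1(y)=\dist(y,\Z)^2\,\e^{-2\alpha\tau ry^2},\qquad
  w_2(y)=\e^{-2\alpha ry^2},\qquad
  K=s\,\|\vartheta^{s}\|_\infty\|\vartheta^{-s-1}\|_\infty.
\]

\begin{corollary}\label{cor:weighted}
If $\delta<1$, then for all $\xi\in\R$ and $c\in\ell^\infty(\Z)$,
\begin{equation}\label{eq:weighted}
  \sum_{n\in\Z}w_1(n+\xi)\,|c_n|^2
  \leq K^2\sum_{k\in\Z}w_2(k+\xi)\,|(P_{r\xi}c)_k|^2.
\end{equation}
\end{corollary}

\begin{proof}
Let $U,V$ be as in Lemma~\ref{lem:identity}, and let $\|\cdot\|$ be the norm of
$L^2(0,1)$. The function $\Phi=\vartheta^{-s}U$ is $\e^{2\pi\ii\xi t}$ times a
smooth $1$-periodic function. Its expansion in the orthonormal basis
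$(\e^{2\pi\ii(n+\xi)t})_{n\in\Z}$ may thus be differentiated termwise. Since
$|n+\xi|\geq\dist(\xi,\Z)$,
\begin{equation}\label{eq:wirtinger}
  2\pi\dist(\xi,\Z)\,\|\Phi\|\leq\|\Phi'\|.
\end{equation}
Now $U=\vartheta^s\Phi$, and $\Phi'=2\pi\ii s\,\vartheta^{-s-1}V$ by
\eqref{eq:ode}. Hence $\dist(\xi,\Z)\|U\|\leq K\|V\|$. By Parseval's identity,
the square of this inequality is \eqref{eq:weighted}.
\end{proof}

\section{Summation over shifts and completion of the proof}
\label{sec:completion}

We remove the weights from \eqref{eq:weighted} by summing over the shifts in
\eqref{eq:shift}. This is the only step of the sufficiency proof that uses
$s\notin\Z$.

\begin{proposition}\label{prop:lower}
If $\delta<1$ and $s\notin\Z$, then there is $A>0$ such that
$\|P_xc\|_{\ell^2}^2\geq A\|c\|_{\ell^2}^2$ for all $x\in\R$ and
$c\in\ell^2(\Z)$.
\end{proposition}

\begin{proof}
Write $x=r\xi$. For $j\in\Z$ we have $r(\xi+js)=x+j$. Applying
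\eqref{eq:weighted} at $\xi+js$, replacing $k$ by $k+j$, and using
\eqref{eq:shift}, we find
\[
  \sum_{n\in\Z}w_1(n+\xi+js)\,|c_n|^2
  \leq K^2\sum_{k\in\Z}w_2\bigl(k+\xi+j(s+1)\bigr)\,|(P_xc)_k|^2.
\]
The functions
\[
  W_1(y)=\sum_{j\in\Z}w_1(y+js),\qquad
  W_2(y)=\sum_{j\in\Z}w_2\bigl(y+j(s+1)\bigr)
\]
are continuous and periodic, and summation over $j$ gives
\begin{equation}\label{eq:lower}
  (\min W_1)\,\|c\|_{\ell^2}^2\leq K^2\,(\max W_2)\,\|P_xc\|_{\ell^2}^2.
\end{equation}
As $s\notin\Z$, the numbers $y$ and $y+s$ are never both integers. So
$W_1(y)\geq w_1(y)+w_1(y+s)>0$ for every $y\in\R$, and hence $\min W_1>0$.
\end{proof}

For all other parameters we write down a bounded null vector.

\begin{proposition}\label{prop:kernel}
If $\delta\geq1$, or if $\delta<1$ and $s\in\Z$, then $P_0c=0$ for some nonzero
$c\in\ell^\infty(\Z)$.
\end{proposition}

\begin{proof}
If $\delta=1$, the constant sequence $c_n=1$ will do, because $g$ is odd.
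Otherwise, let $(\gamma_n)_{n\in\Z}$ be the Fourier coefficients of
$\vartheta^s$. They decay faster than every power of $|n|$ and are not all
zero. Put
\[
  c_n=\gamma_n\,\e^{\alpha\tau rn^2},\qquad n\in\Z.
\]
If $\delta>1$, then $r<0$ and $c$ is bounded. If $s$ is a positive integer,
multiplying out the $s$ factors of $\vartheta^s$ gives
\[
  c_n=\sum_{\substack{u\in\Z^s\\u_1+\dots+u_s=n}}
  \exp\Bigl(-\alpha\tau\sum_{l=1}^s\Bigl(u_l-\frac ns\Bigr)^2\Bigr),
\]
because $\sum_l(u_l-n/s)^2=\sum_lu_l^2-rn^2$ for these $u$. The substitution
$u\mapsto u+(1,\dots,1)$ shows that $c_{n+s}=c_n$, so $c$ is again bounded.

In both cases Lemma~\ref{lem:identity} applies with $\xi=0$ and
$U=\vartheta^s$. By \eqref{eq:ode} we have $V=0$, that is, $P_0c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\delta<1$, the equation $\delta=(q-1)/q$ is equivalent to $s=q-1$. So
\eqref{eq:condition} holds exactly when $\delta<1$ and $s\notin\Z$. In that
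case $\cG(g,1,\delta)$ is a frame by Proposition~\ref{prop:lower} and
Lemma~\ref{lem:reduction}(i). In every other case it is not, by
Proposition~\ref{prop:kernel} and Lemma~\ref{lem:reduction}(ii). The dilation
in \S~\ref{sec:preliminaries} transfers both conclusions to $\cG(h_1,a,b)$.
\end{proof}

\begin{remark}\label{rem:bound}
The proof is quantitative. Let $\delta<1$. For $y\in[-s,0]$, both $y$ and $y+s$
lie in $[-s,s]$, and their distances to $\Z$ add up to at least $\dist(s,\Z)$.
Since $W_1$ has period $s$, this gives
$\min W_1\geq\frac12\e^{-2\alpha\tau s}\dist(s,\Z)^2$. By \eqref{eq:lower}, the
system $\cG(h_1,a,b)$ satisfies the lower frame inequality with the constant
\[
  \frac{\tau\,\e^{-2\alpha\tau s}}{2K^2\,\|g\|_{L^2}^2\,\max W_2}\;
  \dist\Bigl(\frac{ab}{1-ab},\Z\Bigr)^2.
\]
The first factor is positive and continuous on $\{ab<1\}$. Thus the optimal
lower frame bound vanishes at most quadratically at each point of an
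exceptional hyperbola.
\end{remark}

Allowing $\alpha$ to be complex extends the theorem to all lattices.

\begin{corollary}\label{cor:lattices}
Let $\Lambda\subset\R^2$ be a lattice of covolume $\delta$. Then
$\cG(h_1,\Lambda)$ is a frame if and only if $\delta<1$ and
$\delta\neq(q-1)/q$ for every integer $q\geq2$.
\end{corollary}

\begin{proof}
We use the standard fact that rotating $\Lambda$ does not affect whether
$\cG(h_1,\Lambda)$ is a frame. It holds because $h_1$ is an eigenfunction of
the metaplectic operators of rotations; see \cite[\S~9.4]{Gro01} and
\cite[\S~2.2]{LST}. After rotating a basis vector of $\Lambda$ onto the
frequency axis, we have
\[
  \Lambda=\{(ka,\,mb+\eta ka):k,m\in\Z\},
  \qquad a,b>0,\quad ab=\delta,\quad\eta\in\R.
\]
Let $g(t)=t\e^{-\alpha t^2}$ with $\alpha=\pi a^2(1-\ii\eta)$. Multiplication
by $\e^{-\pi\ii\eta t^2}$, followed by the dilation in
\S~\ref{sec:preliminaries}, sends $M_{mb+\eta ka}T_{ka}h_1$ to a unimodular
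multiple of $M_{m\delta}T_k\overline g/\|g\|_{L^2}$.
Lemma~\ref{lem:reduction} and its proof apply to $\cG(\overline g,1,\delta)$,
with $P_x$ formed from $g$ as before.

Define $\vartheta$ by the same Fourier series. Its positivity was needed only
to define its powers. With $Q=\e^{-\alpha\tau}$, so that $|Q|<1$, Jacobi's
triple product formula reads
\[
  \vartheta(t)=\prod_{l\geq1}(1-Q^{2l})
  (1+Q^{2l-1}\e^{2\pi\ii t})(1+Q^{2l-1}\e^{-2\pi\ii t}).
\]
The principal logarithms of the factors sum to a smooth $1$-periodic function
$L$ on $\R$ with $\vartheta=\e^L$. Set $\vartheta^\lambda=\e^{\lambda L}$ for
$\lambda\in\R$, and replace $\alpha$ by $\operatorname{Re}\alpha$ in $w_1$ and
$w_2$. Then Lemma~\ref{lem:identity}, Corollary~\ref{cor:weighted}, and
Propositions~\ref{prop:lower} and~\ref{prop:kernel} hold with unchanged proofs,
and we conclude as for Theorem~\ref{thm:main}.
\end{proof}

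\end{document}
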